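\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ord}{\mathrm O}
\newcommand{\model}{\mathrm{mod}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\app}{\mathrm{app}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Focusing NLS with two plane wave backgrounds]{Focusing NLS with two plane wave backgrounds: the complete sector diagram and asymptotics without spectral assumptions}
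\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions of the focusing nonlinear Schr\"odinger equation that tend to two different plane waves as $x\to\pm\infty$. Boutet de Monvel, Lenells, and Shepelsky found their long-time behavior in a sector of genus $3$, assuming that the sector exists and that the scattering coefficients are generic and have no zeros. We remove these assumptions. For any two backgrounds with different spectra we construct the $g$-function for every $\xi=x/t$, prove that it is unique, and show that at most five rays divide the $(x,t)$ half-plane into sectors of constant genus. In the symmetric shock case this proves the five scenarios predicted by those authors. In every sector we obtain the leading term of the asymptotics, allowing eigenvalues, virtual levels, and spectral singularities of any order. Unless a spectral singularity meets the stationary point, we also obtain the terms of order $t^{-1/2}$ and $t^{-1}\ln t$, with an error $\ord(t^{-1})$.
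\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ solve the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii q_t+q_{xx}+2|q|^2q=0,\qquad x\in\R,\quad t\ge0,
\end{equation}
with the boundary conditions
\begin{equation}\label{bc}
q(x,t)\sim q_{0j}(x,t)\coloneqq A_j\ee^{\ii\phi_j-2\ii B_jx+2\ii(A_j^2-2B_j^2)t},\qquad x\to(-1)^j\infty,\quad j=1,2,
\end{equation}
where $A_j>0$ and $B_j,\phi_j\in\R$. We put $E_j\coloneqq B_j+\ii A_j$ and assume $E_1\ne E_2$. As $t\to\infty$, the solution is expected to look like a finite-gap wave whose Riemann surface depends on $\xi\coloneqq x/t$. Our aim is to determine this surface for all $\xi$ and to justify the expectation.

\subsection{Earlier work}

The standard tool is the steepest descent method for Riemann--Hilbert (RH) problems \cite{DZ93}, combined with a $g$-function. It was applied in \cite{BKS11} when one background vanishes, and in \cite{BM17,BLM21} when $E_1=E_2$. Buckingham and Venakides \cite{BV07} treated the symmetric shock case $A_1=A_2=A$, $B_2=-B_1=B>0$, and found sectors of genus $0$, $1$, and $2$. Biondini \cite{Bio18} studied general steps by Whitham theory and numerically. Direct scattering for more general oscillatory steps has recently been developed in \cite{GJZZ26}.

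The closest work is that of Boutet de Monvel, Lenells, and Shepelsky. In \cite{BLS21} they predicted that the symmetric shock case has five scenarios, depending on $A/B$, and proved the existence of a genus $2$ sector. In \cite{BLS22} they proved that
\begin{equation}\label{old}
q=Q_0+\frac{Q_1}{\sqrt t}+\ord\Bigl(\frac{\ln t}{t}\Bigr)
\end{equation}
in a genus $3$ sector, for data equal to the backgrounds outside a compact set. Their theorem has two kinds of hypotheses. First, a transcendental system for the $g$-function is assumed to be uniquely solvable, with a level set $\Im g=0$ of a prescribed shape. Solvability is stated there for the symmetric case with $A>B$, on an interval $0<\xi<\xi_m$ for whose endpoint four alternatives are left open. Second, the scattering coefficients $a$ and $b$ must have no zeros in the closed upper half-plane and must behave generically at $E_1$ and $E_2$. The transition between two genus $3$ sectors is the subject of \cite{BLS25}.

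\subsection{Summary of results}

Theorem~\ref{thm:sectors} removes the first kind of hypothesis. It gives the $g$-function for all $E_1$, $E_2$, $\xi$ and shows that each of five possible degenerations occurs at most once as $\xi$ runs through $\R$. This identifies the full range of genus $3$ and proves the five scenarios.

Theorem~\ref{thm:asymptotics} removes the second kind, and it holds in all sectors. It also computes the term of order $t^{-1}\ln t$ in \eqref{old}, which reduces the error to $\ord(t^{-1})$.

We do not treat the asymptotics on the transition rays or in shrinking neighborhoods of them. As in \cite{BLS21,BLS22}, the solution $q$ is taken as given.

\subsection{Methods}

Our $\dd g^2$ is a half-plane differential; see \cite{GW16} for a general theory, and \cite{Be11,KR05} for other constructions of $g$-functions. We prove uniqueness by the length--area method with Jenkins' interception argument, used for NLS spectra in \cite{BT24}. Existence comes from a convex problem in finitely many variables and a counting argument familiar from linear complementarity \cite{SW78}. The main step is monotonicity in $\xi$, which we obtain from reflection arguments in the spirit of the moving plane method.

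In the asymptotic analysis we approximate the entire solution of the Lax pair, an object also central in \cite{BiM19}. Logarithmic higher-order terms are known for decaying data \cite{DZ94}, and parabolic cylinder parametrices of variable order appear in \cite{Ko11}. At a spectral singularity we use a maximum principle instead of a parametrix; see \cite{Pi21} for a different way of avoiding parametrices.

\subsection{Contents}

The theorems are stated in Section~\ref{sec:main}. The first is proved in Sections~\ref{sec:g} and \ref{sec:xi}, and the second in Sections~\ref{sec:transf}--\ref{sec:final}.

\section{Main results}\label{sec:main}

\subsection{Notation}

We write $\C^\pm=\{\pm\Im k>0\}$, $f^*(k)=\overline{f(\bar k)}$, and $\theta(k)=2k^2+\xi k$. The $\sigma_j$ are the Pauli matrices, and $F^{(j)}$ is the $j$th column of $F$. A matrix function is \emph{symmetric} if $F=\sigma_2F^*\sigma_2$. When $\det F=1$ this means $F(k)F(\bar k)^\dagger=I$, so $F$ is unitary on $\R$. Subscripts $+$ and $-$ refer to the left and right sides of an oriented arc.

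\subsection{The sectors}

Let $P$ be a real rational function whose finite poles are simple and which satisfies $P=(\theta')^2+\ord(k^{-1})$ at infinity. Near infinity, $\sqrt P$ has a primitive $g=\theta+\ord(k^{-1})$.

\begin{definition}
We say that $P$ is of \emph{half-plane type} if $|\Im g|$ extends to a continuous function $U$ on $\C$ with two properties: $U$ vanishes at the zeros and poles of $P$, and near any other point $U=|\Im G|$ for some primitive $G$ of $\sqrt P$.
\end{definition}

Put $K\coloneqq\{U=0\}$. By Lemma~\ref{lem:structure}, $\C^+\setminus K$ consists of a left domain $D_1$ and a right domain $D_2$, and $g$ continues to conformal maps $D_1\to\C^-$ and $D_2\to\C^+$. Given disjoint finite sets $F_1,F_2\subset\C^+$, we call $P$ \emph{$(F_1,F_2)$-admissible} if, for $j=1,2$,
\[
F_j\cap D_j=\emptyset\quad\text{and every pole of $P$ on $\partial D_j$ belongs to $F_j$.}
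\]
\emph{Admissible} alone refers to $F_j=\{E_j\}$.

\begin{theorem}[sector diagram]\label{thm:sectors}
Let $E_1\neq E_2$ be points of $\C^+$.
\begin{enumerate}[\rm(a)]
\item For each $\xi\in\R$ there is exactly one admissible $P$. The set $K\cap\overline{\C^+}$ consists of $\R$, an arc $\gamma_0$ from a real point $\mu$ to $\ii\infty$ which separates $D_1$ from $D_2$, and at most two \emph{slits}. The slit $\gamma_1$ joins a \emph{foot} $\alpha\in(-\infty,\mu]\cup\gamma_0$ to $E_1$, the slit $\gamma_2$ joins a foot $\beta\in[\mu,\infty)\cup\gamma_0$ to $E_2$, and $\gamma_j$ has $D_j$ on both sides. Moreover,
\begin{equation}\label{P}
P=16(k-\mu)^2\,\frac{(k-\alpha)(k-\bar\alpha)}{(k-E_1)(k-\bar E_1)}\,\frac{(k-\beta)(k-\bar\beta)}{(k-E_2)(k-\bar E_2)},
\end{equation}
where the fraction belonging to an absent slit is omitted.
\item There are real numbers $\xi_\alpha<\xi_{E_1}$ and $\xi_{E_2}<\xi_\beta$ such that
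\begin{alignat*}{2}
&\gamma_1\text{ is present}\iff\xi<\xi_{E_1},\qquad&&\alpha\notin\R\iff\xi_\alpha<\xi<\xi_{E_1},\\
&\gamma_2\text{ is present}\iff\xi>\xi_{E_2},&&\beta\notin\R\iff\xi_{E_2}<\xi<\xi_\beta.
\end{alignat*}
The coincidences $\alpha=\mu$, $\beta=\mu$, and $E_j\in\gamma_0$ occur exactly at $\xi_\alpha$, $\xi_\beta$, and $\xi_{E_j}$, respectively.
\item The coincidence $\alpha=\beta\notin\R$ occurs for at most one value $\xi_0$ of $\xi$.
\item Suppose $A_1=A_2=A$ and $B_2=-B_1=B>0$. Put
\[
\varrho=\tfrac27(2+3\sqrt2),\qquad\xi_{\rm c}=2\bigl(B+\sqrt{A^2+B^2}\bigr),\qquad\xi_{\rm d}=4(\sqrt2A-B).
\]
Then $\xi_{E_2}=-\xi_{E_1}$, $\xi_\alpha=-\xi_\beta$, and the Riemann surface of $\sqrt P$ has the following genera between consecutive transition values.
\[
\begin{array}{l|l|l}
\text{parameters}&\text{transition values}&\text{genera for increasing }\xi>0\\ \hline
A/B<1&0<\xi_\alpha<\xi_{E_1}=\xi_{\rm c}&1,\ 2,\ 0\\
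A/B=1&0=\xi_\alpha<\xi_{E_1}=\xi_{\rm c}&2,\ 0\\
1<A/B<\varrho&0=\xi_0<\xi_\beta<\xi_{E_1}=\xi_{\rm c}&3,\ 2,\ 0\\
A/B=\varrho&0=\xi_0<\xi_\beta=\xi_{E_1}=\xi_{\rm c}&3,\ 0\\
A/B>\varrho&0=\xi_0<\xi_{E_1}<\xi_\beta=\xi_{\rm d}&3,\ 1,\ 0
\end{array}
\]
\end{enumerate}
\end{theorem}

The \emph{transition values} are $\xi_\alpha,\xi_\beta,\xi_{E_1},\xi_{E_2},\xi_0$, and the \emph{sectors} are the complementary intervals. Let $M$ be the Riemann surface of $\sqrt P$. In a sector, its branch points $e_1,\dots,e_n$ in $\C^+$ are the nonreal endpoints of the slits, and its genus is $n-1$ if $n\ge1$. In particular, the genus is $3$ exactly when
\begin{equation}\label{range}
\max(\xi_\alpha,\xi_{E_2})<\xi<\min(\xi_\beta,\xi_{E_1}),\qquad\xi\neq\xi_0.
\end{equation}
The $g$-function postulated in \cite{BLS22} is admissible, so \eqref{range} contains every sector considered there.

\subsection{Asymptotics in a sector}

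\begin{assumption*}[on $q$]
The function $q$ is a smooth solution of \eqref{nls}--\eqref{bc} in the sense of \cite{BLS21,BLS22}. At $t=0$, the difference $q-q_{0j}$ and its $x$-derivatives are $\ord(\ee^{-N|x|})$ as $x\to(-1)^j\infty$, for every $N$.
\end{assumption*}

The nonreal feet cut $\gamma_0$ into at most three arcs. These arcs and the slits are called \emph{edges}. Continue the Jost solution $\Phi_j$ analytically from $k=\infty$ within $D_j$, and on each edge of $\gamma_0$ put
\[
a\coloneqq\det\bigl(\Phi_1^{(1)},\Phi_2^{(2)}\bigr).
\]
On the unbounded edge this continues the usual coefficient $a$. On the other edges it is another branch of that function; see Section~\ref{sec:jost}.

\begin{theorem}[asymptotics]\label{thm:asymptotics}
Let $\xi_*$ lie in a sector, and let $Z$ be the finite set of nonreal zeros of $a$ on the closed edges of $\gamma_0(\xi_*)$. The following formulas hold as $t\to\infty$, uniformly for $\xi$ in a neighborhood $\mathcal I$ of $\xi_*$.
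\begin{enumerate}[\rm(a)]
\item In all cases,
\begin{equation}\label{first}
q(x,t)=Q_0(\xi,t)+\ord\bigl(t^{-1/2}(\ln t)^{3/2}\bigr),\qquad Q_0\coloneqq Q^{\model}+2\ii\lim_{k\to\infty}k\mathcal B_{12}(k).
\end{equation}
Here $Q^{\model}=0$ if $n=0$, and otherwise
\begin{equation}\label{theta}
Q^{\model}=\ee^{-\ii\vartheta_n}\Im(e_1+\dots+e_n)\,\frac{\Theta(0)\,\Theta(2\mathcal A(\infty^+)-\mathbf v)}{\Theta(\mathbf v)\,\Theta(2\mathcal A(\infty^+))},\qquad\mathbf v=\Bigl(\frac{\vartheta_n-\vartheta_j}{2\pi}\Bigr)_{j=1}^{n-1}.
\end{equation}
The theta function $\Theta$ of $M$, the Abel map $\mathcal A$, and the real phases $\vartheta_j$, which are affine in $t$, are specified in Section~\ref{sec:model}. The rational matrix $\mathcal B$ is defined in Lemma~\ref{lem:darboux}; it equals $I$ if $Z=\emptyset$.
\item If $a(\mu)\ne0$ at $\xi=\xi_*$, then
\begin{equation}\label{second}
q(x,t)=Q_0+\frac{Q_1}{\sqrt t}+Q_2\frac{\ln t}{t}+\ord\Bigl(\frac1t\Bigr),
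\end{equation}
with the bounded coefficients
\[
Q_1=\ii\sqrt{\frac{2}{g''}}\,\bigl(\varkappa t^{\ii\nu}Y_{11}^2+\bar\varkappa t^{-\ii\nu}Y_{12}^2\bigr)\Big|_{k=\mu},\qquad Q_2=\frac{2\nu\nu'}{g''}\,Y_{11}Y_{12}\Big|_{k=\mu}.
\]
Here $g''(\mu)>0$, and the functions $\nu=-\frac1{2\pi}\ln(aa^*)$, $\varkappa$, and $Y$ of $k$ are defined in \eqref{nu} and \eqref{Y}.
\end{enumerate}
\end{theorem}

\begin{remark*}
In the configuration of \cite{BLS22}, our $a$ on the three edges of $\gamma_0$ is, up to constant factors, their $a$, $b$, and $a^*$. Their proof uses that these functions do not vanish there. So their case falls under part (b) with $Z=\emptyset$. In general, $\mathcal B$ is a Darboux matrix that places solitons on the finite-gap wave \eqref{theta}.
\end{remark*}

\section{Existence and uniqueness of the $g$-function}\label{sec:g}

A real translation of $k$ shifts $\xi$, so in this section we may take $\xi=0$. The \emph{mirror symmetry} $k\mapsto-\bar k$, $\xi\mapsto-\xi$ interchanges the indices $1$ and $2$. We put $u\coloneqq\Im g=(-1)^jU$ on $\overline{D_j}$. Lengths are measured in the metric $|\dd g|$, and \emph{vertical trajectories} are the curves on which $\Re\dd g=0$. For the local theory see \cite{St84}.

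\subsection{Half-plane structures}

\begin{lemma}\label{lem:structure}
Let $P$ be of half-plane type. Then $\R\subset K$, and $\C^+\setminus K$ has two components, which $g$ maps conformally onto $\C^-$ and $\C^+$. The set $K$ is a tree with four unbounded ends. Its leaves are the poles of $P$, and a zero of order $m$ is a vertex of degree $m+2$.
\end{lemma}

\begin{proof}
The degrees follow from the local form of $U$. By the maximum principle every component $D$ of $\C\setminus K$ is unbounded, so $K$ has no cycle.

The metric is complete, and $D$ contains no zero or pole. Hence the local inverse of a primitive $G$ with $\Im G=U$ continues along every path in $\C^+$. This gives a covering $\C^+\to D$ whose deck transformations are real translations. For large $c$, the set $\{U=c\}$ consists of four unbounded arcs, one for each quadrant, and the image of the line $\Im G=c$ is one of them. So the covering is injective and there are four components.

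Since the components are simply connected, $K$ has no bounded component. A forest with four ends and four complementary domains is then connected. Finally, $U(\bar k)=U(k)$, and conjugation fixes none of the four domains. Hence none of them meets $\R$.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{lem:unique}
At most one $P$ is $(F_1,F_2)$-admissible.
\end{lemma}

\begin{proof}
Suppose that $P$ and $\tilde P$ both are. Let $H_R=\{k\in\C^+:|k|<R\}$ and let $S_R$ be its semicircle. We claim that for large $R$,
\begin{equation}\label{la}
\int_{H_R}|\nabla u\cdot\nabla\tilde u|\,\dd A\ge\int_{S_R}\tilde u\,\partial_nu\,|\dd k|.
\end{equation}
The left side is the integral, with respect to $|\Re\dd g|$, of the variation of $\tilde u$ along the maximal vertical arcs of $g$ in $H_R$. In the right side, each endpoint on $S_R$ contributes $\tilde u$ or $-\tilde u$, according as $u$ increases or decreases outward. If $u$ is monotone along an arc, the variation of $\tilde u$ dominates these contributions, since $\tilde u=0$ on $\R$.

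Any other arc crosses a part of $K$ with the same $D_j$ on both sides. It suffices to show that $\tilde u$ vanishes somewhere on such an arc. Its endpoints lie near a diagonal, and we join them by a short arc of $S_R$ in $D_j\cap\tilde D_j$. The resulting Jordan curve crosses $K$ once, so it encloses a leaf. The domain $D_{3-j}$ lies outside the curve. Thus the leaf is on $\partial D_j$, belongs to $F_j$, and is not in $\tilde D_j$. As $\tilde D_j$ is simply connected, the curve must leave $\tilde D_j$. This proves \eqref{la}.

Since $u=0$ on $K$, Green's formula gives $\int_{H_R}|\nabla u|^2=\int_{S_R}u\,\partial_nu$, and likewise for $\tilde u$. Therefore
\[
\int_{H_R}\min_\pm|\nabla u\pm\nabla\tilde u|^2\,\dd A\le\int_{S_R}(u-\tilde u)\,\partial_n(u-\tilde u)\,|\dd k|=\ord(R^{-2}).
\]
So $\nabla u=\pm\nabla\tilde u$ almost everywhere, and $P=\tilde P$.
\end{proof}

\subsection{Existence}

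\begin{lemma}\label{lem:convex}
For every finite set $S\subset\C^+$ there is a function $P_S$ of half-plane type with $S\subset K$ and with all poles in $S\cup\bar S$.
\end{lemma}

\begin{proof}
For $c\in\C^S$ put
\[
f_c=\sum_{e\in S}\Bigl(\frac{c_e}{k-e}+\frac{\bar c_e}{k-\bar e}\Bigr),\qquad P=16k^2+f_c,\qquad X_0=\frac{\bar k^2-k^2}{2k},
\]
so that $\bar\partial X_0=\bar k/k$. Consider
\[
\mathcal F(c)=\int_\C\Bigl(|P|-\Re\frac{\bar kP}{k}\Bigr)\dd A-2\pi\Re\sum_{e\in S}c_eX_0(e).
\]
The integrand is nonnegative and $\ord(|k|^{-4})$ at infinity, so $\mathcal F$ is finite and convex. For $c\ne0$, Fatou's lemma gives
\[
\liminf_{s\to+\infty}\frac{\mathcal F(sc)}s\ge\int_\C\Bigl(|f_c|-\Re\frac{\bar kf_c}k\Bigr)\dd A-2\pi\Re\sum_{e\in S}c_eX_0(e).
\]
The integral is $+\infty$ unless $f_c=\ord(k^{-3})$. In that case Stokes' formula shows that the right side equals $\int|f_c|\,\dd A>0$. Hence $\mathcal F$ is coercive and has a minimizer.

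At a minimizer put $\sigma=\bar P/|P|$ and
\[
X(k)=X_0(k)+\frac1\pi\int_\C\frac{\sigma(s)-\bar s/s}{k-s}\,\dd A(s).
\]
The density is bounded and $\ord(|s|^{-3})$. So $X$ is locally H\"older of every exponent less than $1$, $X-X_0\to0$ at infinity, $X=X^*$, and $\bar\partial X=\sigma$. The derivative of $\mathcal F$ in the direction $\dot c$ is $-2\pi\Re\sum\dot c_eX(e)$. Hence $X=0$ on $S\cup\bar S$, and $U\coloneqq\frac12|X||P|^{1/2}$ is continuous and vanishes on $S\cup\bar S$ and at the zeros of $P$.

If $G$ is a local primitive of $\sqrt P$, then $\chi=XG'+2\ii\Im G$ is holomorphic, because $\sigma G'=\overline{G'}$. Near infinity, with $G=g$, the holomorphic function $\chi/g'$ equals $X-X_0+\ord(k^{-2})$ and tends to zero. So $\chi$ is bounded there. Thus $|\Re(X\sqrt P)|$ is a bounded subharmonic function on $\C$ which vanishes at the zeros of $P$. It must vanish identically. Hence each $\chi$ is an imaginary constant, and $U=|\Im(G-\chi/2)|$. Near infinity the constant is zero, since $X$ and $g$ are real on $\R$.
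\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors}\,(a)]
Let $F\subset\C^+$ be finite, and choose $P_S$ for each $S\subset F$. Take a function $P$ in this list, and let $T$ be the set of points of $F\cap K$ that are not poles of $P$. Then $P$ occurs in the list at most $2^{|T|}$ times. It is admissible for exactly $2^{|T|}$ ordered partitions $F=F_1\sqcup F_2$, because the points of $T$ can be assigned freely and the assignment of every other point is forced.

By Lemma~\ref{lem:unique}, different functions are admissible for different partitions. The list has $2^{|F|}$ entries, so all $2^{|F|}$ partitions are covered.

If $F_j\subset\{E_j\}$, each $\partial D_j$ carries at most one leaf. The paths joining the three ends of the tree $K\cap\overline{\C^+}$ form $\R\cup\gamma_0$. The rest of the tree is therefore at most one arc on each side of $\gamma_0$. The degrees of the vertices give \eqref{P}.
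\end{proof}

The proof also covers the \emph{one-point problems}, in which $F_1$ or $F_2$ is empty. The lemmas below apply to them as well.

\subsection{Continuity}

Let $\ell_j$ be the length of $\gamma_j$. Let $s_j$ be the length of the arc of $K$ from $\mu$ to the foot of $\gamma_j$, taken with a minus sign if the foot is real.

\begin{lemma}\label{lem:cont}
The functions $P$ and $u$, and the maps $(g|_{D_j})^{-1}$ on the closed half-planes, depend continuously on $(\xi,E_1,E_2)$. So does $\mu$. The set where $\gamma_j$ is present is open, and on it $\ell_j$, $s_j$, and the foot are continuous. At a boundary point of this set the foot tends to $E_j$.
\end{lemma}

\begin{proof}
Take a convergent sequence of parameters. Each admissible $P$ comes from a minimizer of $\mathcal F$ for some $S$. The functional is convex and coercive in $c$ and jointly continuous in $(c,S)$, so the minimizers stay bounded. Along a subsequence they converge. Then $X$ converges in local H\"older norms, $U$ converges locally uniformly, and the limit of $P$ is of half-plane type.

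Since $P$ has at most six zeros, a path of Euclidean diameter $\delta\le1$ has length at least a constant times $\delta^4$. The inverse maps are therefore equicontinuous on the closed half-planes. They converge far out in the half-planes, hence locally uniformly everywhere. Admissibility passes to the limit, and Lemma~\ref{lem:unique} identifies the limit.

The two banks of $\gamma_j$ correspond to adjacent boundary intervals of length $\ell_j$, glued by reflection. The gluing persists in the limit. So a limit of the lengths $\ell_j$ is at most the length of the limiting slit, and is zero if that slit is absent. It cannot be smaller, because the feet, and hence their limits, lie on $\R\cup\partial D_{3-j}$. In the same way $\mu$, the only real point of $\partial D_1\cap\partial D_2$, converges. The boundary interval from $\mu$ to the foot then converges to the corresponding interval for the limit.
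\end{proof}

\section{Dependence on $\xi$}\label{sec:xi}

\subsection{The quasimomentum}

Let $\dd p$ be the differential on $M$ that has real periods and is holomorphic except at $\infty^\pm$, where $\dd p=\pm(1+\ord(k^{-2}))\dd k$. If there are no slits, $p=k$. We normalize the harmonic function $v=\Im p$ to vanish at the branch points. It is odd under the interchange of sheets and under conjugation. Hence $V\coloneqq|v|$ is a subharmonic function of $k$ that vanishes on $\R$. Unless stated otherwise, $v$ is the branch on $\C^+\setminus(\gamma_1\cup\gamma_2)$ with $v=\Im k+\ord(k^{-1})$.

The \emph{type} of $\xi$ records which slits are present, which feet are real, and which of $\alpha,\beta,\mu$ coincide.

\begin{lemma}\label{lem:derivative}
Let $\xi_m\to\xi$, where the $\xi_m\ne\xi$ have the same type as $\xi$. Then the difference quotients of $g'$ with respect to $\xi$ tend to $p'$ away from the zeros and poles of $P$. If $\alpha=\mu$ or $\beta=\mu$ for this type, then $p'(\mu)=0$.
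\end{lemma}

\begin{proof}
Divide the increments of $P$ and $\xi$ by the total displacement of $\alpha,\beta,\mu$, and pass to subsequential limits $\dot P$ and $\dot\xi$. By \eqref{P}, the function $\dot P/P$ is nonzero and its only singularities are simple poles at zeros of $P$. So $\frac12(\dot P/P)\,\dd g$ is holomorphic on the finite part of $M$. It equals $(\dot\xi+\ord(k^{-2}))\dd k$ at $\infty^+$, and its periods are real because those of $\dd g$ are. Hence it equals $\dot\xi\,\dd p$, and $\dot\xi\neq0$. For the last claim, note that $g'$ then has at least a double zero at $\mu$.
\end{proof}

Integrating from infinity, we get $\partial_\xi u=v$ off the slits wherever the type is locally constant.

\subsection{A single slit}

\begin{lemma}\label{lem:one}
Let $P$ be of half-plane type with exactly one pole $E=B+\ii A$ in $\C^+$, lying on $\partial D_2$. Let $\beta=\beta_1+\ii\beta_2$ be the foot. Then
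\begin{equation}\label{moments}
\xi=4(B-\beta_1-\mu),\qquad A^2-\beta_2^2=2(B-\mu)(B-\beta_1).
\end{equation}
Moreover, $\beta_1<B$, and $\Re k<\beta_1$ for all $k\in\overline{D_1}\setminus\{\beta\}$.
\end{lemma}

\begin{proof}
Expanding \eqref{P} at infinity gives \eqref{moments}. Translate so that $\mu=0$. The function $u$ is subharmonic in $\C^+$, so $u\le\Im\theta$ and $D_2\subset\{\Re k>-\xi/4\}$. Hence $\xi\ge0$, that is, $\beta_1\le B$. Equality would give $\beta=E$, so $\beta_1<B$.

In the quadrant $\{\Re k<\beta_1,\ \Im k>0\}$ let $G$ be the continuation of $g$ from infinity. Let $\Lambda\sim k$ be the branch of $\sqrt{(k-B)^2+A^2}$ there, so that $\pi/2<\arg\Lambda<\pi$. The function $f(y)=\Im G(\beta_1+\ii y)$ vanishes at $0$ and $\beta_2$. With $k=\beta_1+\ii y$,
\[
f'(y)=-4|y^2-\beta_2^2|^{1/2}\times\begin{cases}\Re(k/\Lambda),&0<y<\beta_2,\\ \Im(k/\Lambda),&y>\beta_2.\end{cases}
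\]
If $\beta_2>0$ and $\beta_1\le0$, then $f'<0$ on $(0,\beta_2)$, which is impossible. So $\beta_1>0$ unless $\beta=\mu$. It follows that $-\pi<\arg(k/\Lambda)<0$, and $f>0$ for $y>\beta_2$.

Let $\beta_2>0$. Then $f'(0)>0$. At a zero of $f'$ in $(0,\beta_2)$, the number $\Lambda^2/k^2=1-2B/k+|E|^2/k^2$ is real, which means $B|k|^2=\beta_1|E|^2$. There is at most one such point, so $f>0$ on $(0,\beta_2)$ too.

Since $\Im g<0$ in the connected set $D_1$, the closure of $D_1$ can meet the line $\Re k=\beta_1$ only at $\beta$.
\end{proof}

We also need the plane wave $g$-function of \cite{BKS11,BLS21}. Let $c\coloneqq\xi+4B_2\ge4\sqrt2A_2$ and $\eta=\eta_1+\ii\eta_2\coloneqq k-B_2$, and put
\[
G=(2\eta+c)\sqrt{\eta^2+A_2^2},\qquad G'=\frac{4\eta^2+c\eta+2A_2^2}{\sqrt{\eta^2+A_2^2}}.
\]
The zeros $\eta_-\le-c/8\le\eta_+$ of $G'$ are real, so $P=(G')^2$ is of half-plane type with $U=|\Im G|$. Since $\Im G>0$ for $\eta_1,\eta_2>0$, it is $(\emptyset,\{E_2\})$-admissible. The nonreal part of $K$ lies on the curve $\Im G^2=0$, that is,
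\begin{equation}\label{curve}
2\eta_2^2(4\eta_1+c)=(2\eta_1+c)(4\eta_1^2+c\eta_1+2A_2^2),
\end{equation}
and $\gamma_0$ is the branch of this curve over $-c/4<\eta_1\le\eta_-$. Thus $E_1\notin D_1$ for large $\xi$. For large $\xi$, then, $\gamma_1$ is absent and $\gamma_2$ is present with a real foot. The mirror statement holds for large $-\xi$.

\subsection{Two reflection arguments}

We use the following observation.

\smallskip
\noindent(R) \emph{Let $\psi$ be superharmonic and nonconstant in a domain $W$. Suppose that near $k_0$ the boundary of $W$ is an analytic arc with Schwarz reflection $k\mapsto k'$, and that $\psi(k)=v(k)-|v(k')|$ there, where $v$ is harmonic near $k_0$ and $v(k_0)\le0$. Then $\psi$ does not attain its infimum at $k_0$.}
\smallskip

Indeed, $\psi(k)\le v(k)+v(k')$, with equality at $k_0$. The right side has zero normal derivative, so a minimum would contradict Hopf's lemma.

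If $\gamma_j$ is present, define a reflection $k\mapsto k^\sharp$ of $D_j$ by $g(k^\sharp)=2g(E_j)-\overline{g(k)}$, and put
\[
D_j'\coloneqq\{k\in D_j:\Re g(k)<g(E_j)\}.
\]
This is the half of $D_j$ that borders the unbounded edge of $\gamma_0$. The map $\sharp$ fixes the vertical trajectory from $E_j$, and near $\gamma_j$ it is the Schwarz reflection in $\gamma_j$. Up to $\ord(k^{-1})$, it is the reflection in a diagonal through $-\xi/4$. Hence
\begin{equation}\label{liminf}
\liminf_{D_j'\ni k\to\infty}\bigl(v(k)-V(k^\sharp)\bigr)\ge0.
\end{equation}
If $\gamma_j$ is absent, put $D_j'\coloneqq D_j$.

\begin{lemma}\label{lem:positive}
Suppose that $\gamma_1$ is absent or has a real foot. Then $v>0$ on $D_1'$ and on $\gamma_0\setminus\{\mu,\beta\}$. If $\alpha=\mu$, then $p'(\mu)\neq0$.
\end{lemma}

\begin{proof}
Let $z=k+\ord(k^{-1})$ map $\C^+\setminus\gamma_1$ conformally onto $\C^+$, and regard all sets and functions as living in the $z$-plane. By Schwarz reflection, $(\dd g/\dd z)^2$ is rational and of half-plane type, with no slit on the left.

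Let $L$ be the vertical line through $\beta$. If $\gamma_2$ is absent, $\gamma_0$ is a vertical ray, and we take any vertical line $L$ to its right. Let $\Omega$ be the part of $\C^+$ to the left of $L$. By Lemma~\ref{lem:one}, $\Omega$ contains $D_1$ and $\gamma_0\setminus\{\mu,\beta\}$, and the only possible branch point in $\overline\Omega$ is $\beta$. Continue $v$ from $D_1$ to $\Omega$, and put
\[
\psi(z)\coloneqq v(z)-V(z'),
\]
where $z'$ is the reflection of $z$ in $L$. This function is superharmonic in $\Omega$ and tends to $0$ at infinity. On the real boundary of $\Omega$ it equals $v$, so it vanishes there except on the two banks of $\gamma_1$. Define $m\ge0$ by $-m=\inf_{\Omega\setminus D_1}\psi$.

We claim that $\psi\ge-m$ in $D_1'$. If $\gamma_1$ is absent, this is the minimum principle. Otherwise let $\gamma_1'$ be the bank of $\gamma_1$ facing $D_1'$, and consider the harmonic function $v(k)-v(k^\sharp)$ in $D_1'$. It vanishes on $[\alpha,\mu]$ and on the vertical trajectory from $E_1$. On $\gamma_0$ it equals $v\ge-m$, because $\sharp$ maps $\gamma_0$ into $\R$. Since $v$ continues across the slit as $-v$, on $\gamma_1'$ it equals $2v$ and has zero normal derivative. By \eqref{liminf} and Hopf's lemma it is at least $-m$ throughout. So $v\ge-m/2$ on $\gamma_1'$.

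Let $\omega$ be the harmonic measure of $D_1$ at a point of $D_1'$, and $\omega^\sharp$ its image under $\sharp$. The Poisson kernel of the half-plane shows that $\omega\ge\omega^\sharp$ on $\gamma_1'$. As $v$ takes opposite values on the two banks, at this point we have
\[
\psi\ge-m\,\omega(\gamma_0)+\int_{\gamma_1'}v\,\dd(\omega-\omega^\sharp)\ge-m\,\omega(\gamma_0)-\frac m2\,\omega(\gamma_1')\ge-m.
\]
This proves the claim.

Thus $-m$ is the infimum of $\psi$ over the domain $W=(\Omega\setminus D_1)\cup D_1'$. If $m>0$, it is attained in $W$, or at a nonreal point of $L\setminus\{\beta\}$ where $v<0$. The strong minimum principle and (R) exclude both cases. So $v\ge\psi\ge0$ in $W$, and therefore $v>0$ in $W$.

Suppose $\alpha=\mu$. In the $k$-plane, $W$ occupies the directions $0<\arg(k-\mu)<2\pi/3$ at $\mu$, unless also $\beta=\mu$, in which case it occupies $3\pi/8<\arg(k-\mu)<3\pi/4$. Both angles exceed $\pi/3$ and contain the vertical direction. In such an angle $\Im(k-\mu)^l$ changes sign for every $l\ge2$. Hence $p'(\mu)\neq0$.
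\end{proof}

\begin{lemma}\label{lem:cross}
If $\alpha=\beta\notin\R$, then the limit of $v$ at $\alpha$ along the unbounded edge is positive.
\end{lemma}

\begin{proof}
Let $W$ be the union of $D_1'$, $D_2'$, and the open unbounded edge, and put $\psi(k)=v(k)-V(k^\sharp)$. Consider the point of that edge at distance $y$ from $\alpha$. If $y<s_1$, both reflections send it to the same point of the lower edge, and they join anticonformally. If $y\ge s_1$, both send it to $\R$, where $V=0$. So $V(k^\sharp)$ is subharmonic in $W$. Thus $\psi$ is superharmonic, and it is unbounded.

Apart from $E_1$ and $E_2$, the boundary of $W$ is analytic, also at $\alpha$. Its Schwarz reflection is $\sharp$, and on it $\psi=2\min(v,0)$. If $v(\alpha)\le0$, then by \eqref{liminf} the infimum of $\psi$ is attained at $\alpha$ or at a boundary point where $v<0$. This contradicts (R).
\end{proof}

\subsection{The transition values}

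By Lemmas~\ref{lem:derivative} and \ref{lem:positive} and mirror symmetry, a value of $\xi$ with $\alpha=\mu$ or $\beta=\mu$ is isolated within its type. So there are only countably many such values. Recall that a continuous function with positive derivative outside a countable set is strictly increasing.

\begin{proof}[Proof of Theorem~\ref{thm:sectors}\,(b)]
By mirror symmetry it suffices to treat $\gamma_1$.

\emph{Step 1: presence of the slit.} Let hats refer to the problem $(\emptyset,\{E_2\})$. By uniqueness, its slit is absent exactly for $\xi\le-4B_2$. So its type is locally constant outside a countable set. By Lemmas~\ref{lem:derivative} and \ref{lem:positive}, for fixed $k$ the function $\xi\mapsto\hat u(k)$ increases on every interval where it is negative. Hence $\hat D_1$ shrinks as $\xi$ grows.

Again by uniqueness, $\gamma_1$ is absent if and only if $E_1\notin\hat D_1$, and then $P=\hat P$. With the behavior for large $|\xi|$ found above, this shows that $\gamma_1$ is present exactly on a half-line $\xi<\xi_{E_1}$. By Lemma~\ref{lem:cont}, $E_1\in\gamma_0$ at $\xi=\xi_{E_1}$.

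If $E_1\in\gamma_0$ for some $\xi'>\xi_{E_1}$, monotonicity gives $E_1\in\gamma_0$ on all of $[\xi_{E_1},\xi']$. By \eqref{moments}, $\beta=E_1$ for at most one $\xi$. At any other interior point where the type is locally constant we get $0=\partial_\xi u(E_1)=v(E_1)>0$, a contradiction.

\emph{Step 2: the foot.} Where $s_1<0$, we have $s_1=\int_\alpha^\mu g'\,\dd k$, with boundary values from $D_1'$. Lemma~\ref{lem:positive} and Hopf's lemma give $p'>0$ on $(\alpha,\mu)$. So $\dd s_1/\dd\xi=\int_\alpha^\mu p'\,\dd k>0$ outside a countable set, and
\begin{equation}\label{stay}
s_1(\xi')<0\quad\Longrightarrow\quad s_1<0\text{ on }(-\infty,\xi'].
\end{equation}

Now let $s_1(\xi')=0$, and suppose first that $\gamma_2$ is present at $\xi'$. For $\xi=\xi'$ the continuous map $(E_1,E_2)\mapsto(s_1,\ell_1,s_2,\ell_2)$ is injective. Indeed, if two sets of lengths agree, real translations of the half-planes glue to a homeomorphism of $\C^+$ which is conformal off $K$, hence conformal. It fixes $\infty$ and carries one differential $P\,\dd k^2$ to the other, so it is the identity.

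By invariance of domain, there are points $(E_1,E_2)$ arbitrarily close to the given one with $s_1(\xi')<0$. Applying \eqref{stay} to them and passing to the limit gives $s_1\le0$ on $(-\infty,\xi']$. The zeros of $s_1$ are countable, so \eqref{stay} gives $s_1<0$ on $(-\infty,\xi')$.

If $\gamma_2$ is absent at $\xi'$, it is absent for all smaller $\xi$. The same argument then applies to the problem $(\{E_1\},\emptyset)$ and the map $E_1\mapsto(s_1,\ell_1)$.

Finally, $s_1<0$ for large $-\xi$, and $s_1>0$ just below $\xi_{E_1}$ by Lemma~\ref{lem:cont}. So $s_1$ has exactly one zero $\xi_\alpha$, and it changes sign there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors}\,(c)]
By (b), both feet are nonreal on an interval of $\xi$. Let $\xi_0$ be a zero of $s_1-s_2$ in this interval. It suffices to show that, near $\xi_0$,
\begin{equation}\label{direction}
s_1\ge s_2\quad\Longrightarrow\quad\xi\ge\xi_0.
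\end{equation}
With the mirror statement, this shows that $s_1-s_2$ passes from negative to positive at each of its zeros. So it has at most one.

Let $M_0$, $u_0$, $v_0$, $\alpha_0$ belong to $\xi_0$, with $u_0$ and $v_0$ regarded as harmonic functions on the finite part of the elliptic curve $M_0$. Lift a small disk $\Delta$ about $\alpha_0$ to the sheet reached along the unbounded edge. By Lemma~\ref{lem:cross}, $v_0>0$ in $\Delta$. Let $\mathcal G(\,\cdot\,,s)$ be the function on $M_0$ that is odd under both involutions and harmonic apart from the singularity $-\ln|k-s|$ at $s$ and its three images. If $\Delta$ is small, $\mathcal G>0$ on $\Delta\times\Delta$.

Let $\xi$ be close to $\xi_0$ with $s_1\ge s_2$, and let $e\subset\Delta$ be the arc of $\gamma_0$ from $\beta$ to $\alpha$, possibly a point. Cut $M_0$ along $\gamma_1\cup e\cup\gamma_2$ and its conjugate. Put $\tilde u=\pm u$ on the two sheets, with $u$ extended oddly to $\C^-$. This function is continuous, and harmonic off the four copies of $e$. In $\Delta$ it equals $U$ on both sides of $e$, so it is subharmonic there. A bounded odd harmonic function on $M_0$ vanishes. Hence, in $\Delta$,
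\[
\tilde u=u_0+(\xi-\xi_0)v_0-\frac1\pi\int_e\mathcal G(\,\cdot\,,s)\,|\dd g(s)|\le u_0+(\xi-\xi_0)v_0.
\]
From the midpoint of $e$, draw vertical trajectories of a small fixed length into $D_2'$ and into $D_1\setminus D_1'$. They form a path in $\Delta$ on which $\tilde u\ge0$. By Lemma~\ref{lem:cont}, its endpoints lie in different components of $\Delta\cap\{u_0>0\}$. So $u_0=0$ somewhere on the path, and there $(\xi-\xi_0)v_0\ge0$. This proves \eqref{direction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sectors}\,(d)]
Mirror symmetry gives $\xi_{E_2}=-\xi_{E_1}$ and $\xi_\alpha=-\xi_\beta$. For $\xi=0$ take $G=2\sqrt{(k^2+A^2-B^2)^2+4A^2B^2}$. It is real at its critical points $0$ and $\pm\sqrt{B^2-A^2}$, and on both axes. So $(G')^2$ is admissible, $\gamma_0$ is the positive imaginary axis, and both slits are present. Hence $\xi_{E_1}>0$, the sign of $\xi_\beta$ is that of $A-B$, and $\xi_0=0$ if $A>B$.

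The plane wave function solves the problem $(\emptyset,\{E_2\})$ for $\xi\ge\xi_{\rm d}$, with $\beta=\mu$ exactly at $\xi_{\rm d}$. The difference $\xi_{\rm d}-\xi_{\rm c}$ has the sign of $A/B-\varrho$. The point $E_1$ corresponds to $\eta=-2B+\ii A$. There, the left side of \eqref{curve} minus the right side is $2B(\xi^2-4B\xi-4A^2)$, whose positive root is $\xi_{\rm c}>4B$.

If $A/B\le\varrho$, then $\xi_{\rm c}<12B$, so $-c/4<-2B<-c/8$ at $\xi=\xi_{\rm c}$. Thus $E_1\in\gamma_0$. By (b), $\xi_{E_1}=\xi_{\rm c}$ and $\xi_\beta\le\xi_{\rm c}$, with equality exactly when $A/B=\varrho$.

If $A/B>\varrho$, the same computation gives $E_1\notin\overline{D_1}$ at $\xi=\xi_{\rm d}$. Hence $\xi_{E_1}<\xi_{\rm d}=\xi_\beta$. The genera now follow from (b).
\end{proof}

\section{Transformations of the RH problem}\label{sec:transf}

From now on $\xi_*$ lies in a sector and $\xi$ lies in a small interval $\mathcal I$ about $\xi_*$. Constants in estimates are uniform in $\xi\in\mathcal I$ unless stated otherwise. Let $\Sigma$ be the union of the edges and their conjugates. The edges are oriented towards $E_1$, $E_2$, or $\ii\infty$, and their conjugates in the reverse sense. Exactly $n$ edges are bounded. Matrix functions defined in $\C^+$ are extended to $\C^-$ by symmetry.

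\subsection{The Jost solutions}\label{sec:jost}

Put $\mathsf Q=\left(\begin{smallmatrix}0&q\\-\bar q&0\end{smallmatrix}\right)$, and let $\Psi(x,t,k)$ solve the Lax pair
\[
\Psi_x=(-\ii k\sigma_3+\mathsf Q)\Psi,\qquad\Psi_t=\bigl(-2\ii k^2\sigma_3+2k\mathsf Q+\ii\sigma_3(\mathsf Q_x-\mathsf Q^2)\bigr)\Psi
\]
with $\Psi(0,0,k)=I$. This matrix is entire in $k$, symmetric, and of determinant $1$. Let $\Psi_{0j}$ be the same object for $q_{0j}$, and put
\[
N_j=\frac12\begin{pmatrix}\lambda_j+\lambda_j^{-1}&\ee^{\ii\phi_j}(\lambda_j-\lambda_j^{-1})\\ \ee^{-\ii\phi_j}(\lambda_j-\lambda_j^{-1})&\lambda_j+\lambda_j^{-1}\end{pmatrix},\qquad\lambda_j=\Bigl(\frac{k-E_j}{k-\bar E_j}\Bigr)^{1/4},\quad\lambda_j(\infty)=1.
\]
We use the following facts from \cite[Sections 2.3--2.5]{BLS21}; they do not involve the zeros of $a$ or $b$. The Jost solutions $\Phi_j$ solve the Lax pair and are asymptotic to $\Psi_{0j}N_j$ as $x\to(-1)^j\infty$. For fixed $(x,t)$,
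\begin{equation}\label{direct}
\bigl(\Phi_1^{(1)},\Phi_2^{(2)}\bigr)\ee^{\ii t\theta\sigma_3}=I+\ord(k^{-1})\ \text{ in }\overline{\C^+},\qquad q=2\ii\lim_{k\to\ii\infty}k(\Phi_2)_{12}\ee^{-\ii t\theta}.
\end{equation}

It follows that $\Phi_j=\Psi C_j$, where
\[
C_j=T_jN_j,\qquad T_j(k)=\lim_{y\to(-1)^j\infty}\Psi(y,0,k)^{-1}\Psi_{0j}(y,0,k).
\]
The $y$-derivative of the last product has norm at most $|q-q_{0j}|(y,0)\,\ee^{2|y\Im k|}$. So $T_j$ is entire and bounded in horizontal strips.

We take $\lambda_j$ analytic in the simply connected domain $D_j$. Then $C_j$ has no jump across $\R$, and
\begin{equation}\label{slitjump}
C_{j+}=C_{j-}\mathsf V(-\phi_j)\ \text{ on }\gamma_j,\qquad\mathsf V(\varphi)\coloneqq\begin{pmatrix}0&\ii\ee^{-\ii\varphi}\\ \ii\ee^{\ii\varphi}&0\end{pmatrix}.
\end{equation}
By Theorem~\ref{thm:sectors}, $E_j\notin\gamma_0$. So $C_1$ and $C_2$ continue to a neighborhood of each closed edge of $\gamma_0$. There we write
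\[
c_1=C_1^{(1)},\qquad c_2=C_2^{(2)},\qquad C_1^{-1}C_2=\begin{pmatrix}a^*&b\\-b^*&a\end{pmatrix},\qquad r=\frac{b^*}a.
\]
On the unbounded edge, $a=1+\ord(k^{-1})$. Since $E_1\ne E_2$, the function $a$ on any other edge is an analytic continuation of this one, up to a constant factor. Hence it is not identically zero, and $Z$ is finite.

\subsection{Opening lenses}

Let $\Delta_\mu$, $\Delta_\alpha$, $\Delta_\beta$ be disks of a small fixed radius about $\mu$ and the nonreal feet. Open a thin lens around each edge of $\gamma_0$. Inside the disks, the lens boundaries follow the vertical trajectories issuing from the centers. At a nonreal foot, two of them therefore coincide on the side opposite the slit. Outside a large circle, the unbounded lens is widened to the whole region $\Im k>1$.

We take the disks and lenses so small that, in their closures, $a$ vanishes only in $Z$ and possibly at $\mu(\xi_*)$. We then shrink $\mathcal I$ so that these zeros stay away from the circles and from the parts of the lens boundaries outside the disks. Define
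\[
C\coloneqq\begin{cases}
C_j&\text{in $D_j$, outside the lenses},\\
(c_1,c_2/a)=C_1\left(\begin{smallmatrix}1&b/a\\0&1\end{smallmatrix}\right)&\text{in $D_1$, inside a lens},\\
(c_1/a,c_2)=C_2\left(\begin{smallmatrix}1&0\\r&1\end{smallmatrix}\right)&\text{in $D_2$, inside a lens}.
\end{cases}
\]
Then $C_+=C_-a^{\sigma_3}$ on $\gamma_0$.

\subsection{Construction of $h$}

Let $w=\prod_1^n\sqrt{(k-e_j)(k-\bar e_j)}\sim k^n$, cut along the slits and their conjugates. Attach a real number $\omega_e$ to each edge $e$, with $\omega_e=0$ on the unbounded edge. Put $H=\omega_e$ on a slit and $H=\omega_e+\ii\ln a$ on an edge of $\gamma_0$. The logarithm is continued along each edge, passing any zero on the side of $D_2$, and it tends to $0$ at infinity. Extend $H$ to $\Sigma$ by $H=H^*$, and let
\begin{equation}\label{h}
h(k)\coloneqq\frac{w(k)}{2\pi\ii}\int_\Sigma\frac{H(s)\,\dd s}{w_+(s)(s-k)}.
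\end{equation}
Then $h=h^*$, with $h_++h_-=H$ on the slits and $h_+-h_-=H$ on $\gamma_0$.

\begin{lemma}\label{lem:h}
The equations $\int_\Sigma s^lH(s)w_+(s)^{-1}\dd s=0$, $0\le l<n$, determine the $\omega_e$ uniquely. With this choice:
\begin{enumerate}[\rm(a)]
\item $h\to0$ at infinity, and $h$ is uniformly bounded outside any fixed neighborhood of $Z\cup\bar Z\cup\{\mu\}$.
\item For each $\xi$ and each $\kappa\in Z$, we have $\ee^{\pm\ii h}=\ord(|k-\kappa|^{-N})$ as $k\to\kappa$. The exponent $N$ is independent of $\xi$.
\item $|a\,\ee^{\pm\ii h}|$ is uniformly bounded in $\Delta_\mu\cap\C^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, the equations form a real $n\times n$ linear system. A solution of the homogeneous system gives, through \eqref{h}, a bounded function with constant real jumps that vanishes at infinity. Its imaginary part is harmonic on $M$, hence zero. So the function vanishes in $D_1$ and $D_2$, and all $\omega_e$ are zero. The system is therefore invertible.

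The functions $\ln a$ are locally bounded in every $L^p$, $p<\infty$, uniformly in $\xi$. So the $\omega_e$ are bounded. Since $\ln a$ is analytic away from its zeros and is $\ord(k^{-1})$ at infinity, part (a) follows from the standard estimates for Cauchy integrals \cite{Mu92}.

Part (b) needs proof only if $\kappa$ lies on $\gamma_0(\xi)$. If it is a zero of order $m$, subtract $\pm\frac{\ii m}2\ln(k-\kappa)$ from $h$ in each of the two or three sectors at $\kappa$. For suitable signs and branches the remainder has analytic jump data, and so it is bounded.

For (c), let $f$ equal $\Im h$ in $D_2$ and $\Im h-\ln|a|$ in $D_1$. This function is harmonic in $\Delta_\mu\cap\C^+$ and uniformly bounded on the semicircle. It grows at most like a squared logarithm at $\mu$ and at a zero of $a$. On the diameter, $|a|\le1$ and $0\le f\le-\ln|a|$. By the Phragm\'en--Lindel\"of principle, $f$ is bounded below and $f+\ln|a|$ is bounded above. This gives (c).
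\end{proof}

Now put
\begin{equation}\label{m}
m\coloneqq\Psi\,C\,\ee^{\ii(tg+h)\sigma_3}.
\end{equation}
On each edge $e$ and on its conjugate, $m_+=m_-J_e$, where
\begin{equation}\label{jumps}
\begin{aligned}
J_e&=\mathsf V(\varphi_e),&\varphi_e&=t(g_++g_-)+\omega_e-\phi_j,&&\text{if }e=\gamma_j,\ j=1,2,\\
J_e&=\ee^{\ii\varphi_e\sigma_3},\quad&\varphi_e&=t(g_+-g_-)+\omega_e,&&\text{if }e\subset\gamma_0.
\end{aligned}
\end{equation}
The $\varphi_e$ are real and independent of $k$, and $\varphi_e=0$ on the unbounded edge.

On the lens boundaries the jumps are unipotent. The off-diagonal entry is $\pm(b/a)\ee^{-2\ii(tg+h)}$ in $D_1$ and $\pm r\ee^{2\ii(tg+h)}$ in $D_2$. Outside the disks it is $\ord(\ee^{-ct(1+|k|)})$ for some $c>0$.

By \eqref{direct} and the boundedness of $T_j$ in strips, $m$ is bounded near $k=\infty$ for fixed $(x,t)$. As $k\to\ii\infty$, we have $m\to I$ and $2\ii km_{12}\to q$.

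\section{Solution of the model problem}\label{sec:model}

The model problem asks for a matrix $m^{\model}$, analytic off $\Sigma$, with the jumps \eqref{jumps}. It must equal $I$ at infinity and be bounded, except for singularities of order at most $1/4$ at the branch points. For $n=0$ the solution is $I$.

For $n\ge1$ we reduce the problem to standard form. Assign the phase $\vartheta_{E_j}=\varphi_{\gamma_j}$ to the branch point $E_j$. For a nonreal foot, let $[\varphi]$ be the phase of the edge of $\gamma_0$ below it minus that of the edge above it, and assign
\[
\vartheta_\alpha=\varphi_{\gamma_1}+\pi-[\varphi]_\alpha,\qquad\vartheta_\beta=\varphi_{\gamma_2}+\pi+[\varphi]_\beta.
\]
Write $\vartheta_j$ for the phase of $e_j$. Join $\bar e_j$ to $e_j$ along $\Sigma$, and move the $n$ paths slightly apart to obtain disjoint symmetric arcs $\Sigma_j$. Since
\[
\mathsf V(\vartheta')\mathsf V(\vartheta)=\ee^{\ii(\vartheta-\vartheta'+\pi)\sigma_3},
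\]
the model problem is equivalent, by analytic continuation, to the problem with jump $\mathsf V(\vartheta_j)$ on $\Sigma_j$.

This is the RH problem of a finite-gap solution. For all real phases it has a unique solution, which is symmetric, has determinant $1$, and is given by theta functions; see \cite[Section 2]{BT17}, and \cite[Section 5]{BLS22} for $n=4$. Choose $a$-cycles around $\Sigma_1,\dots,\Sigma_{n-1}$. Complete and orient the basis so that the Abel map $\mathcal A$ based at $\bar e_n$ satisfies, modulo $\mathbb Z^{n-1}$,
\[
\mathcal A_++\mathcal A_-\equiv\tau^{(j)}\ \text{ on }\Sigma_j\quad(j<n),\qquad\mathcal A_++\mathcal A_-\equiv0\ \text{ on }\Sigma_n,
\]
where $\tau$ is the period matrix. Let $\Theta(z)=\sum_{l\in\mathbb Z^{n-1}}\ee^{\pi\ii l^T\tau l+2\pi\ii l^Tz}$, so that $\Theta\equiv1$ for $n=1$. After conjugation by $\ee^{\ii\vartheta_n\sigma_3/2}$, the cited formulas give
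\[
2\ii\lim_{k\to\infty}km^{\model}_{12}=Q^{\model},
\]
with $Q^{\model}$ as in \eqref{theta} and with nonzero denominators. The solution is continuous in the branch points and the phases, and the phases range over a torus. So $m^{\model}$ is bounded away from the branch points, uniformly in $\xi$ and $t$.

Our approximation to $\Psi$ outside the disks is built from
\[
\Psi^{\out}\coloneqq m^{\model}\ee^{-\ii(tg+h)\sigma_3}C^{-1}.
\]
This matrix has determinant $1$ and jumps only on the lens boundaries. At the tip $E_j$ of a slit it is $\ord(|k-E_j|^{-1/2})$, so the singularity is removable, whatever the behavior of $a$ there. At the points of $Z$ outside the disks it has poles of bounded order, by Lemma~\ref{lem:h}(b).

\section{Local models}\label{sec:local}

\subsection{Local model near $\alpha$ and $\beta$}

\begin{lemma}\label{lem:airy}
Let $\alpha$ be nonreal. There is a meromorphic matrix $\Psi^\alpha$ on $\overline{\Delta_\alpha}$, of determinant $1$, such that
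\[
\Psi^\alpha(\Psi^{\out})^{-1}=I+\ord(t^{-1})\quad\text{on }\partial\Delta_\alpha.
\]
Its poles lie in $Z$, and their orders are bounded independently of $\xi$ and $t$. The same holds for $\beta$.
\end{lemma}

\begin{proof}
The edges cut the disk into sectors $S_l$, $l\in\mathbb Z/3$. If $S_l\subset D_j$, let $c_{(l)}$ be the continuation of $c_j$ from $S_l$ to the disk. Put
\[
d_l=\det\bigl(c_{(l+1)},c_{(l+2)}\bigr)\,c_{(l)},\qquad\text{so that}\quad d_0+d_1+d_2=0.
\]
By \eqref{slitjump}, one of the three determinants is a nonzero constant. The other two are, up to sign, the two branches of $a$. The vertical trajectories from $\alpha$ bisect the $S_l$. Between the bisectors of $S_l$ and $S_{l+1}$, the columns of $C$ are multiples of $d_l$ and $d_{l+1}$.

Use the local coordinate $\zeta=\bigl(\frac32\ii t\int_\alpha^k\sqrt P\bigr)^{2/3}$. Let $y_l$ be solutions of the Airy system $\partial_\zeta y=\left(\begin{smallmatrix}0&1\\\zeta&0\end{smallmatrix}\right)y$, recessive in $S_l$ and scaled so that $y_0+y_1+y_2=0$. Let
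\[
y_l^\infty=\mathrm{const}\cdot\ee^{-\frac23\zeta^{3/2}}\bigl(\zeta^{-1/4},-\zeta^{1/4}\bigr)^T,\qquad\Re\zeta^{3/2}>0\text{ in }S_l,
\]
be the leading asymptotic term of $y_l$. It is valid up to the bisectors of the two other sectors, with relative error $\ord(\zeta^{-3/2})$ in each entry. Define a meromorphic matrix $\mathcal P$ by $\mathcal Pd_l=y_l$ for all $l$. Between the bisectors of $S_l$ and $S_{l+1}$, define $\mathcal P^\infty$ by $\mathcal P^\infty(d_l,d_{l+1})=(y_l^\infty,y_{l+1}^\infty)$. Wronskians are constant, so $\det\mathcal P^\infty=\det\mathcal P$.

On the bisector of $S_l$, let $F'$ and $F''$ denote the boundary values of a matrix $F$ from the sides of $S_{l+1}$ and $S_{l-1}$. Both $F=\mathcal P^\infty$ and $F=\Psi^{\out}$ satisfy
\[
F'd_l=F''d_l,\qquad F'd_{l+1}=-F''d_{l-1}.
\]
For $\mathcal P^\infty$ this holds because $y_{l+1}^\infty=-y_{l-1}^\infty$ there. For $\Psi^{\out}$, note that $\Psi^{\out}C$ is continuous. On both sides one column of $C$ is $c_{(l)}$. The other is $d_{l\pm1}/\det(c_{(l)},d_{l\pm1})$ up to a common sign, and the two determinants are opposite.

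So $\Psi^{\out}(\mathcal P^\infty)^{-1}$ has no jumps. If $\alpha\notin Z$, it is $\ord(|k-\alpha|^{-1/2})$ and hence analytic at $\alpha$. At the points of $Z$ it has poles of bounded order, by Lemma~\ref{lem:h}(b). Put
\[
\Psi^\alpha\coloneqq\Psi^{\out}(\mathcal P^\infty)^{-1}\mathcal P.
\]
On the arc of the circle between the bisectors of $S_l$ and $S_{l+1}$, let $\Lambda=\ee^{-\frac23\zeta^{3/2}\sigma_3}$. Then
\[
(y_l,y_{l+1})=(y_l^\infty,y_{l+1}^\infty)\,\Lambda^{-1}\bigl(I+\ord(t^{-1})\bigr)\Lambda,
\]
while $\Psi^{\out}(d_l,d_{l+1})\Lambda^{-1}$ and its inverse are bounded. This gives the matching.
\end{proof}

\subsection{Local model near $\mu$}

In this subsection $a$ has no zero in $\overline{\Delta_\mu}$. Define analytic functions of $k\in\Delta_\mu$ by
\begin{equation}\label{nu}
\nu=\frac{\ln(1+rr^*)}{2\pi}=-\frac{\ln(aa^*)}{2\pi},\qquad\varkappa=\frac{\sqrt{2\pi}\,\ee^{\pi\nu/2-\pi\ii/4}}{r\,\Gamma(\ii\nu)},\qquad z=2\sqrt{g-g(\mu)}.
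\end{equation}
Here $\nu$ is real on $\R$, $g$ is continued from $D_2$, and $z'(\mu)=\sqrt{2g''(\mu)}>0$. Zeros of $r$ are removable singularities of $\varkappa$, and $\varkappa\varkappa^*=\nu$. We take the disk so small that $|\Im\nu|\le1/6$.

We recall the parabolic cylinder model \cite{I81}; see \cite[Appendix A]{BLS22}, and \cite{GM20} for complex parameters. The system
\[
\partial_\zeta\psi=\Bigl(-\frac{\ii\zeta}2\sigma_3+\ii\begin{pmatrix}0&\varkappa\\\varkappa^*&0\end{pmatrix}\Bigr)\psi
\]
has a solution $\psi(\zeta;k)$ of determinant $1$, entire in $\zeta$ and analytic in $k$, such that
\begin{equation}\label{pc}
\psi\,\mathsf L=\Bigl(I+\frac1\zeta\begin{pmatrix}0&\varkappa\\-\varkappa^*&0\end{pmatrix}+\frac{\psi_2}{\zeta^2}+\ord(\zeta^{-3})\Bigr)\zeta^{-\ii\nu\sigma_3}\ee^{-\ii\zeta^2\sigma_3/4}
\end{equation}
as $\zeta\to\infty$, uniformly in $k$, with a diagonal matrix $\psi_2(k)$. Here $\mathsf L=I$ for $|\arg\zeta|\le\pi/4$. On passing $\arg\zeta=\pi/4$ and then $3\pi/4$, it is multiplied on the right by $\left(\begin{smallmatrix}1&0\\r&1\end{smallmatrix}\right)$ and then by $\left(\begin{smallmatrix}1&-r^*/(1+rr^*)\\0&1\end{smallmatrix}\right)$. In the lower half-plane $\mathsf L$ is defined by symmetry.

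With $\zeta=\sqrt t\,z(k)$, direct multiplication gives $C_2^{-1}C=\mathsf L$ to the right of $\Sigma$. To the left of $\Sigma$, it gives $\mathsf La^{\sigma_3}$ in $\C^+$ and $\mathsf L(a^*)^{-\sigma_3}$ in $\C^-$. To the right of $\Sigma$ put
\begin{equation}\label{Y}
Y_0\coloneqq m^{\model}\ee^{-\ii(tg(\mu)+h)\sigma_3}z^{\ii\nu\sigma_3},\qquad Y\coloneqq\mathcal BY_0,
\end{equation}
with $\mathcal B$ from Lemma~\ref{lem:darboux} below.

Continue $Y_0$ to the left of $\mu$, once through $\C^+$ and once through $\C^-$. The two continuations of $m^{\model}\ee^{-\ii h\sigma_3}$ differ by the factor $(aa^*)^{-\sigma_3}=\ee^{2\pi\nu\sigma_3}$, and those of $z^{\ii\nu\sigma_3}$ by its inverse. So $Y_0$ is single-valued. By Lemma~\ref{lem:h}(c) it is $\ord(|k-\mu|^{-1/6})$, hence analytic at $\mu$. By the maximum principle it is uniformly bounded. The matrix
\[
\Psi^\mu\coloneqq Y_0\,t^{\ii\nu\sigma_3/2}\,\psi\bigl(\sqrt t\,z(k);k\bigr)\,C_2^{-1}
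\]
is analytic in $\Delta_\mu$ and has determinant $1$. Since $\psi_2$ is diagonal and $|t^{\pm\ii\nu}|\le t^{1/6}$, formula \eqref{pc} gives, on $\partial\Delta_\mu$,
\begin{equation}\label{match}
\mathcal B\Psi^\mu(\mathcal B\Psi^{\out})^{-1}=I+\frac{\mathsf J}{\sqrt t}+\ord(t^{-1}),\qquad\mathsf J\coloneqq\frac1zY\begin{pmatrix}0&\varkappa t^{\ii\nu}\\-\varkappa^*t^{-\ii\nu}&0\end{pmatrix}Y^{-1}.
\end{equation}

\section{Final steps}\label{sec:final}

\subsection{Removing the poles}

Let $\Psi^{\app}$ equal $\Psi^\alpha$ and $\Psi^\beta$ in the disks about the nonreal feet, their symmetric images in the conjugate disks, and $\Psi^{\out}$ elsewhere.

\begin{lemma}\label{lem:darboux}
There is a unique rational matrix $\mathcal B$ with $\mathcal B(\infty)=I$ and poles only in $Z\cup\bar Z$ such that $\mathcal B\Psi^{\app}$ is analytic at all points of $Z\cup\bar Z$. It is symmetric and has determinant $1$. Away from $Z\cup\bar Z$ it is bounded, uniformly in $\xi$ and $t$.
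\end{lemma}

\begin{proof}
Consider row vectors $f$ that are analytic off $Z\cup\bar Z$ and for which $f\Psi^{\app}$ is analytic at $Z\cup\bar Z$. They are the sections of a rank $2$ bundle on the Riemann sphere. Its degree is $0$, since $\det\Psi^{\app}=1$.

If $f$ is a global section, the symmetry of $\Psi^{\app}$ shows that $f(k)f(\bar k)^\dagger$ is entire. If also $f(\infty)=0$, this function vanishes. Taking $k$ real gives $f=0$. By the Birkhoff--Grothendieck theorem the bundle is trivial, so $\mathcal B$ exists and is unique. Uniqueness gives the symmetry, and Liouville's theorem gives the determinant.

The poles of $\mathcal B$ have order at most that of $(\Psi^{\app})^{-1}$, say $N$. So $\mathcal B\prod_{\kappa\in Z}\bigl(\frac{k-\kappa}{k-\bar\kappa}\bigr)^N$ is analytic in $\C^+$ and unitary on $\R$. Its norm in $\C^+$ is therefore at most $1$.
\end{proof}

\subsection{Asymptotics when $a(\mu)\neq0$}

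We prove Theorem~\ref{thm:asymptotics}(b). Redefine $\Psi^{\app}$ to be $\Psi^\mu$ in $\Delta_\mu$, and put
\[
R\coloneqq\Psi\,(\mathcal B\Psi^{\app})^{-1}.
\]
Since $\Psi$ is entire, $R$ is analytic off the circles and the parts of the lens boundaries outside them. Outside the disks, $m=R\mathcal Bm^{\model}$. So $R$ is bounded, it tends to $I$ as $k\to\ii\infty$, and
\begin{equation}\label{recover}
q=Q_0+2\ii\lim_{k\to\ii\infty}kR_{12}.
\end{equation}
The jump of $R$ is exponentially close to $I$ on the lens boundaries. It is $I+\ord(t^{-1})$ on the circles about the feet and their conjugates. On $\partial\Delta_\mu$, oriented clockwise, it is given by \eqref{match}, and so it is $I+\ord(t^{-1/3})$.

For large $t$, the RH problem with these jumps is solved by its Neumann series. By Liouville's theorem the solution is $R$. The terms of degree three and higher are $\ord(t^{-1})$. Write $\mathsf J=\mathsf J_{-1}(k-\mu)^{-1}+\mathsf J_0+\dotsb$. The term of $R$ linear in $\mathsf J$ is $t^{-1/2}\mathsf J_{-1}/(k-\mu)$ outside $\Delta_\mu$ and $t^{-1/2}(\mathsf J_{-1}/(k-\mu)-\mathsf J)$ inside. One more iteration and the residue theorem give
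\[
\lim_{k\to\ii\infty}k(R-I)=\frac{\mathsf J_{-1}}{\sqrt t}-\frac{\mathsf J_0\mathsf J_{-1}}t+\ord(t^{-1}).
\]
With all functions evaluated at $\mu$,
\begin{align*}
\mathsf J_{-1}&=\frac1{z'}Y\begin{pmatrix}0&\varkappa t^{\ii\nu}\\-\bar\varkappa t^{-\ii\nu}&0\end{pmatrix}Y^{-1},\\
\mathsf J_0&=\frac{\ii\nu'\ln t}{z'}Y\begin{pmatrix}0&\varkappa t^{\ii\nu}\\\bar\varkappa t^{-\ii\nu}&0\end{pmatrix}Y^{-1}+\ord(1).
\end{align*}
Using $|\varkappa|^2=\nu$ and $(z')^2=2g''$, we find
\[
-\mathsf J_0\mathsf J_{-1}=\frac{\ii\nu\nu'\ln t}{2g''}\,Y\sigma_3Y^{-1}+\ord(1).
\]
Inserting the $(1,2)$ entries into \eqref{recover} gives \eqref{second}.

\subsection{Asymptotics near a spectral singularity}

It remains to prove \eqref{first} when $a$ vanishes at $\kappa_0\coloneqq\mu(\xi_*)$. We keep $\Psi^{\app}=\Psi^{\out}$ in $\Delta_\mu$ and define $R$ as before, so that \eqref{recover} still holds.

On the lens boundaries in $\Delta_\mu$ we have $|k-\kappa_0|\ge c|k-\mu|$. By Lemma~\ref{lem:h}(c), the jump of $R$ there is
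\[
I+\ord\bigl(|k-\mu|^{-N}\ee^{-ct|k-\mu|^2}\bigr)
\]
for some $N$ and $c>0$. Let $\rho_0$ be a constant multiple of $\sqrt{\ln t/t}$, so large that this is $I+\ord(t^{-1})$ for $|k-\mu|\ge\rho_0$. Choose $\rho\in\{\rho_0,16\rho_0\}$ with $|\kappa_0-\mu|\notin(\rho,5\rho)$.

Let $R_0$ solve the small-norm problem obtained by discarding the jumps of $R$ in $|k-\mu|<\rho$. It is symmetric, has determinant $1$, and its coefficient of $k^{-1}$ is $\ord(t^{-1})$. On the circles $|k-\mu|=2\rho$ and $|k-\mu|=4\rho$ we have $R_0=I+\ord((t\rho)^{-1})$. This holds up to the contour, because the jumps are analytic and the contour can be moved locally by a small multiple of $\rho$.

The matrix $\tilde R\coloneqq RR_0^{-1}$ is analytic for $|k-\mu|>\rho$, equals $I$ at infinity, and is unitary on the real axis. Let $\mathcal N(s)\ge1$ be the maximum of its norm on $|k-\mu|=s$. We compare $\mathcal N(2\rho)$ and $\mathcal N(4\rho)$ in two ways.

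First, $\Psi=\tilde R\cdot R_0\mathcal B\Psi^{\out}$. On both circles $tU=\ord(\ln t)$ and $|k-\kappa_0|\ge\rho$. So the second factor and its inverse are bounded there by a fixed power of $t$. The maximum principle for the entire function $\Psi$ gives
\[
\ln\mathcal N(2\rho)\le\ln\mathcal N(4\rho)+\ord(\ln t).
\]
Second, $\ln\|\tilde R\|$ is subharmonic and vanishes on the real axis. Apply the two-constants theorem in each half-plane, with the half-disk of radius $2\rho$ removed. It gives
\begin{equation}\label{two}
\ln\mathcal N(s)\le\frac4\pi\arctan\Bigl(\frac{2\rho}s\Bigr)\ln\mathcal N(2\rho),\qquad s>2\rho.
\end{equation}
For $s=4\rho$ the factor is less than $0.6$. Together, the two inequalities give $\ln\mathcal N(2\rho)=\ord(\ln t)$.

Now \eqref{two} shows that $\mathcal N(\rho\ln t)=\ord(1)$. By Cauchy's estimate,
\[
\lim_{k\to\infty}k(\tilde R-I)=\ord(\rho\ln t)=\ord\bigl(t^{-1/2}(\ln t)^{3/2}\bigr).
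\]
With \eqref{recover}, this proves \eqref{first}, and hence Theorem~\ref{thm:asymptotics}.\qed

\end{document}
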